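# MATBIP: Learning the Structure-Energy Relationship in Perovskites with a Worst-Case Guarantee at Polynomial Cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

Machine learning can reproduce the ground-state energies of mixed-halide perovskites to a few tenths of a meV/atom. These figures are averages over one data-set, and they do not bound the error on a new arrangement of atoms or in a larger cell. In this work, we introduce a linear model named MATBIP, which learns the energy from connected clusters of large blocks. For stable, local, self-consistent electronic-structure models, we prove that it predicts the energy per atom of *every* periodic arrangement, at every composition and cell size, to within any tolerance ε. It needs poly(1/ε) training calculations, on cells of side O(log(1/ε)). The earlier learning guarantees known to us are quasi-polynomial in 1/ε. A lower bound shows that a polynomial cost is necessary for this class of models. For the lattice Hartree model with bare Coulomb interaction, the guarantee holds at every positive electronic temperature with no gap or stability assumption. We also analyze the 2024-structure benchmark of MATGANIP. It contains only 19 inequivalent structures, and powder diffraction of the ideal lattice cannot separate five pairs of them. All results are analytical, and no numerical experiments are reported.

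**Introduction**

Learned structure-property relationships matter most when the structures are too many to calculate. Mixed perovskites are a typical case, because the number of ways to place two halides on the X sites grows exponentially with the cell. Hu, Li and Gao addressed this problem with MATGANIP, a generative adversarial network that reads a graph of powder X-ray diffraction (PXRD) peaks.[1] They trained it on 80% of the 2024 arrangements of three Br atoms in a 2×2×2 cell of CsPbI₃. It reproduced density functional theory (DFT) energies with a mean absolute error (MAE) below 0.3 meV/atom. Laakso et al. later reported 0.1 meV/atom for CsPb(Cl,Br)₃.[2] The older cluster expansion[3] and method of increments[4] serve a similar purpose. Their accuracy is also usually judged by testing.

Rigorous results have come from two directions. In quantum learning theory, Huang et al. proved that ground-state properties within a gapped phase can be learned from data.[5] Lewis et al. reduced the sample count to $\log(n)\,2^{\mathrm{polylog}(1/\varepsilon)}$ for $n$ sites,[6] and Wanner et al. removed the factor $\log n$.[7] These bounds concern the average error, and they are quasi-polynomial in $1/\varepsilon$.

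In electronic-structure theory, Thomas proved that site energies of self-consistent tight-binding models are exponentially local under a stability condition.[8,9] Tabulating all environments within the resulting cutoff takes $\exp(O(\log^3(1/\varepsilon)))$ entries, which is again quasi-polynomial. The closest earlier work is by Thomas, Chen and Ortner,[10] with parameter counts for atoms in a fixed domain in [11]. They obtain exponentially convergent body-ordered approximations for linear tight binding, where an approximant of polynomial size is implicit. In the self-consistent case they obtain a composition of such maps rather than an expansion. They do not treat learning from energies. Convergent expansions in the site occupations are known in perturbative regimes, such as the Falicov–Kimball model at strong coupling.[12]

In this work, we introduce MATBIP (Materials Block Increments in Perovskites). We prove that the self-consistent energy has an absolutely convergent cluster expansion without any weak-disorder assumption, once the lattice is grouped into sufficiently large blocks. The decay rate can be made to exceed the growth rate of the number of clusters. This gives, to our knowledge, the first polynomial worst-case guarantee for learning such energies. The proof adapts three ideas from mathematical physics: producing a small parameter by coarse-graining,[13] patching together local inverses,[14] and using norms weighted by tree length.[15]

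## Results and Discussion

### The Architecture of the MATBIP

We label unit cells by $x\in\mathbb Z^3$, with $|x|$ the maximum norm. Each cell carries a decoration $\sigma_x$ from a set $Q\subset[0,1]^s$ with $q$ elements. For CsPb(I,Br)₃, $Q=\{0,1\}^3$ records the three halide sites. One decoration is chosen as the *host*. For a periodic arrangement $\sigma$, we write $\bar e(\sigma)$ for its energy per cell and $\tilde e(\sigma)$ for a computed label.

We group the cells into cubic *blocks* of side $R$ and write $[x]$ for the block containing $x$. Two blocks are adjacent if they share a face, edge or corner. A *cluster* $B$ is a finite set of blocks. Its *tree length* $t(B)$ is the least number of edges in a connected graph of adjacent blocks that contains $B$. Thus $t(B)\ge|B|-1$ and $t(B)\ge\operatorname{diam}B$.

Fix an order $m\ge1$ and put $\ell=2m+1$. For $t(B)\le m$, let $\sigma^B$ be the arrangement that copies $\sigma$ on $B$, repeats this pattern with period $\ell$ blocks along each axis, and is the host elsewhere. The MATBIP has two layers. The first converts labels into increments of nonempty clusters:

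$$\hat I_B(\sigma)=(\ell R)^3\sum_{B'\subset B}(-1)^{|B\setminus B'|}\,\tilde e(\sigma^{B'}).\qquad(1)$$

The second adds them:

$$\hat e(\sigma)=\tilde e(\text{host})+\frac1{R^3}\Big\langle\sum_{B:\ \min B=X,\ t(B)\le m}\hat I_B(\sigma)\Big\rangle_X.\qquad(2)$$

Here $\min B$ is the lexicographically first block of $B$. The brackets average over the blocks $X$ in a common period of $\sigma$ and the block lattice. The model uses energies only, and it needs no knowledge of the Hamiltonian, basis or functional.

### Perovskites Represented by Block Clusters

A worst-case guarantee needs a representation that keeps inequivalent structures apart. Diffraction can fail to do so,[16] and it fails on the data-set of [1].

We classify pairs of halide sites in the cubic 2×2×2 cell by their difference vector, in units of half the lattice constant and modulo 4. The first coordinate is taken along the Pb–X bond of the first site.

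| Type | 1 | 2 | 2′ | 3 | 4 | 4′ | 5 |
|---|---|---|---|---|---|---|---|
| Vector | (1,1,0) | (2,0,0) | (0,2,0) | (1,1,2) | (2,2,0) | (0,2,2) | (2,2,2) |

**Proposition 1.** *The 2024 arrangements of three Br atoms form the following 19 symmetry classes, named by their three pair types. On the ideal lattice, two classes whose names differ only by primes have identical kinematic PXRD patterns at every wavelength.*

| Br per halide sublattice | Classes (number of arrangements) |
|---|---|
| 3+0+0 | 22′4 (48), 2′2′4′ (24), 24′5 (24), 2′45 (48), 444′ (24) |
| 2+1+0 | 112, 112′, 233, 2′33, 114, 334 (96 each); 12′3, 134, 134′, 135 (192 each) |
| 1+1+1 | 111 (64), 113 (192), 133 (192), 333 (64) |

The five unresolved pairs contain 912 arrangements. For example, class 112 contains a *mer*-PbI₃Br₃ octahedron, whereas 112′ has no linear Br–Pb–Br unit. Any function of the ideal PXRD pattern gives them the same energy. Patterns from relaxed positions may separate them, but those positions already require the DFT calculation.

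Block clusters record the decorations themselves. They are also far less numerous than the environments in a ball. We show in Methods that

$$\#\{B\ni0:\ t(B)\le m\}\le e^{8m}.\qquad(3)$$

Each such cluster has at most $R^3(m+1)$ cells, so the number of decorated clusters grows exponentially in $m$ rather than in $m^3$.

### The Data-flow of the MATBIP

The labels come from a mean-field model with $b$ orbitals and $p$ real fields $u_x$ per cell. The fields may be potentials, densities or displacements. The model consists of a Hamiltonian $H(u,\sigma)$ with $b\times b$ entries $H_{xy}$, local terms $w_x(u,\sigma)$, and a function $g$. Insulators have $g(\lambda)=\min(\lambda,0)$, and Fermi smearing has $g(\lambda)=-T\log(1+e^{-\lambda/T})$, with the Fermi level at zero. The site energy and the self-consistency equations are

$$e_x=w_x+\operatorname{tr}g(H)_{xx},\qquad F_x:=\sum_y\partial_xw_y+\operatorname{tr}[g'(H)\,\partial_xH]=0,\qquad(4)$$

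where $\partial_x=\partial/\partial u_x$. The second equation states that the total energy is stationary in $u$. We make four assumptions, with constants $r$ and $M$.

- **(A1) Finite range.** $H_{xy}=0$ for $|x-y|>r$. Both $H_{xy}$ and $w_x$ depend only on cells within distance $r$ of $x$, and both are translation covariant. For real arguments, $H$ is Hermitian and $w_x$ is real.
- **(A2) One phase.** Every $\sigma\in([0,1]^s)^{\mathbb Z^3}$ has a bounded real solution $u(\sigma)$ of $F=0$. The map $\sigma\mapsto u(\sigma)$ is translation covariant and continuous in the supremum norm. The functions $H_{xy}$ and $w_x$ are holomorphic and bounded by $M$ on the polydisc of radius $1/M$ about each $(u(\sigma),\sigma)$.
- **(A3) Gap or smearing.** A fixed contour $\Gamma\subset\{|\zeta|\le M\}$ of length at most $M$ encircles the spectrum of each $H(u(\sigma),\sigma)$ once, at distance at least $1/M$. The function $g$ is holomorphic on and inside $\Gamma$, and $b(|g|+|g'|)\le M$ on $\Gamma$.
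- **(A4) Stability.** At each solution, the Jacobian $J_{xy}=\partial_yF_x$ has an inverse of norm at most $M$ on $\ell^2$.

Assumption (A4) is the usual stability condition.[8,9] Requiring it for fractional occupations corresponds to requiring a gap on the whole parameter cube in [5–7]. For periodic $\sigma$, $\bar e(\sigma)$ is the mean of $e_x$ over a period, which is the energy converged in k-points.

Semilocal Kohn–Sham theory on a real-space grid has the form (4). One takes $u=(\rho,V,\phi)$, $H=h(\sigma)+V$ and

$$\sum_xw_x=E_{xc}[\rho]-\langle V,\rho\rangle+\langle\phi,\rho-Z\rangle-\tfrac1{8\pi}\langle\phi,(k_0^2-\Delta)\phi\rangle,$$

with ionic charge $Z$ and screening constant $k_0\ge0$. In that case (A2)–(A4) are hypotheses about the material. In the next case they can be proved, because the electrons screen the Coulomb interaction (compare [17]).

**Proposition 2.** *Let $h(\sigma)$ be a finite-range, translation-covariant Hamiltonian that is polynomial in the nearby occupations. Let $Z(\sigma_x)$ be a polynomial with $0<Z_0\le Z\le b-Z_0$ on $[0,1]^s$. For every $T>0$, the lattice Hartree model*

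$$H=h(\sigma)+\phi,\qquad w_x=-Z(\sigma_x)\phi_x-\tfrac1{8\pi}\sum_{i=1}^3(\phi_{x+\mathbf e_i}-\phi_x)^2,$$

*with one scalar $\phi_x$ per cell and Fermi smearing, satisfies (A1)–(A4) for some $M$.*

### The Performance of the MATBIP

The accuracy of the MATBIP rests on the following expansion.

**Theorem 1.** *Assume (A1)–(A4). For every $\kappa>0$ there are $R_0$ and $K$, depending only on $\kappa,r,p,s,M$, such that for all $R\ge R_0$ and $\sigma\in Q^{\mathbb Z^3}$,*

$$e_x(\sigma)=\sum_{A\ni[x]}f_{x,A}(\sigma),\qquad\sum_Ae^{\kappa t(A)}\sup_\sigma|f_{x,A}|\le K.\qquad(5)$$

*Here $f_{x,A}$ depends only on the decorations in the cluster $A$.*

Locality alone gives decay in the diameter of $A$. Theorem 1 gives decay in its tree length, at a rate that can be chosen freely. Taking $\kappa>9$ yields our main result.

**Theorem 2.** *Assume (A1)–(A4), let $\kappa>9$ and $R\ge R_0$, and let every label have error at most $\delta$. The MATBIP of order $m$ uses at most $e^{8m}q^{R^3(m+1)}$ labels, on supercells of side $(2m+1)R$. Every periodic arrangement satisfies*

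$$|\hat e(\sigma)-\bar e(\sigma)|\le K'\big(e^{-(\kappa-9)m}+e^{9m}\delta\big),\qquad(6)$$

*where $K'$ is an absolute constant times $\max(K,1)$. Consequently, for each $\theta>0$ there are constants $a,c,C$ such that worst-case error $\varepsilon$ is reached with at most $C\varepsilon^{-a}$ labels of accuracy $c\,\varepsilon^{1+\theta}$, on cells of side $O(\log(1/\varepsilon))$.*

The training set does not depend on the size or composition of the structure to be predicted. A prediction takes at most $e^{8m}$ table look-ups per block. The same representation also works with random training data, which is the setting of [1,6,7].

**Corollary.** *Assume (A1)–(A4), and take any distribution on periodic arrangements. Then $\mathrm{poly}(1/\varepsilon)\log(1/\eta)$ independent samples with labels accurate to $\varepsilon$, and one linear program, give an MAE of $O(\varepsilon)$ with probability at least $1-\eta$.*

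The polynomial in Theorem 2 cannot be replaced by a slower-growing function for this class.

**Theorem 3.** *There is an $M$ such that the following holds for $Q=\{0,1\}^3$, $r=1$, $p=0$ and $\varepsilon<10^{-5}$. Suppose a deterministic learner reaches worst-case error $\varepsilon$ on all models satisfying (A1)–(A4), even with exact labels and adaptive choices. Then, for some such model, its training supercells contain at least $\frac12(2\varepsilon)^{-1/7}$ unit cells in total.*

The optimal total size of the training set is therefore $\varepsilon^{-\Theta(1)}$. The examples in Theorem 3 use more orbitals as $\varepsilon$ decreases, with energies normalized per orbital. The constants of Theorem 2 are uniform over these examples. The lower bound does not apply to a fixed model of known parametric form.

On the benchmark of [1], Proposition 1 gives an exact answer. Any energy that respects the cubic symmetry is reproduced with zero error from 19 labels, compared with 0.3 meV/atom from about 1619 labels. This reduction is standard,[18] but it changes how the benchmark should be read. Every class has at least 24 members, so a random 80:20 split leaves some class out of the training set with probability at most $19(405/2024)^{24}<10^{-15}$. The test set therefore almost certainly contains no new structure. Theorem 2 addresses the extrapolation that such a test cannot measure.

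Our results have three limits:

1. The exponent $a$ grows with $R^3$, and we have not evaluated $R_0$ for a real material. We do not claim to outperform fitted potentials such as [2] at a practical budget.
2. Assumption (A4) excludes acoustic modes and unscreened Coulomb fields in zero-temperature insulators. Fully relaxed plane-wave energies are therefore outside Theorem 2.
3. The results of [5–7] cover interacting spins and continuous parameters. Our improvement concerns mean-field models with discrete occupations.

## Conclusion

In summary, the self-consistent energy of a stable mixed crystal has a convergent expansion in clusters of large blocks. The MATBIP turns this expansion into a predictor whose error is bounded on every arrangement, in cells of any size. Its training cost is polynomial in the inverse tolerance, which is optimal for the class up to the exponent. The next steps are to lower that exponent and to include long-range elastic and dipolar interactions.

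## Methods

Below, $C$ and $\mu$ are positive constants that may change from line to line. In the proof of Theorem 1 they depend only on $r,p,s,M,\kappa$, and never on $R$ or $b$.

### Counting the clusters

If $0\in B$ and $t(B)\le m$, a walk of $2m$ steps from $0$ around a spanning tree visits all of $B$. Each step has 26 directions, and we record whether it ends in $B$. There are thus at most $52^{2m}<e^{8m}$ clusters, which proves (3).

### Locality of the self-consistent solution

Let $G=(\zeta-H)^{-1}$ for $\zeta\in\Gamma$, and let $\oint$ include the factor $d\zeta/2\pi i$. Then

$$e_x=w_x+\oint g\operatorname{tr}G_{xx},\qquad F_x=\sum_y\partial_xw_y+\oint g'\operatorname{tr}[G\,\partial_xH],\qquad(7)$$

$$J_{xy}=\sum_{y'}\partial_x\partial_yw_{y'}+\oint g'\operatorname{tr}\big[G\,\partial_x\partial_yH+G\,\partial_yH\,G\,\partial_xH\big].\qquad(8)$$

The operator $\partial_xH$ is supported within distance $2r$ of $x$. The factor $b$ from each trace is absorbed by (A3).

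We call a kernel $W_{xy}(\sigma)$ *quasi-local* if it satisfies two conditions:

1. $\|W_{xy}(\sigma)\|\le Ce^{-\mu|x-y|}$.
2. $\|W_{xy}(\sigma)-W_{xy}(\sigma')\|\le Ce^{-\mu n}$ whenever $\sigma$ and $\sigma'$ agree within distance $n$ of $x$.

For a field, only the second condition is required. The following lemma is of the type proved in [8].

**Lemma.** *Evaluated at $u(\sigma)$, the objects $u$, $G$, $J$ and $J^{-1}$ are quasi-local, uniformly in $\zeta\in\Gamma$.*

*Proof.* We use the Combes–Thomas argument.[19] Suppose $W$ decays exponentially and $\|W^{-1}\|_{\ell^2}\le C$. By Schur's test, conjugating $W$ with the weight $e^{\nu\min(|x-y_0|,n)}$ changes it by $O(\nu)$ in norm, uniformly in $y_0$ and $n$. For small $\nu$ the conjugate has a uniformly bounded inverse. Letting $n\to\infty$ shows that $W^{-1}$ decays exponentially.

This gives the decay of $G$. Equation (8) and its analogue for $\partial F_x/\partial\sigma_y$ give the decay of $J$ and $\partial_\sigma F$, and (A4) then gives that of $J^{-1}$. In particular, these kernels are bounded on $\ell^\infty$.

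The Neumann series for $G$ shows that $F$ is analytic on an $\ell^\infty$ neighborhood of $(u(\sigma),\sigma)$ of uniform size. On the segment from $\sigma$ to $\sigma'$, the implicit function theorem and the continuity in (A2) give

$$\dot u=-J^{-1}(\partial_\sigma F)(\sigma'-\sigma).$$

Integration shows that $u$ is quasi-local. By Cauchy's estimates, so are $H$, $w$ and their first two derivatives. Finally,

$$W^{-1}(\sigma)-W^{-1}(\sigma')=W^{-1}(\sigma)\,[W(\sigma')-W(\sigma)]\,W^{-1}(\sigma').$$

Splitting the intermediate sums at distance $n/2$ from $x$ shows that the inverse inherits the second condition. We apply this to $\zeta-H$, then use (8) for $J$, and then apply it to $J$. ∎

### Proof of Theorem 1

We solve the self-consistency equations in a space whose norm is the left side of (5).

**Step 1: the norms.** For a scalar or matrix function $f$ on $Q^{\mathbb Z^3}$ and a nonempty cluster $Y$, put

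$$\|f\|_Y=\inf\sum_Ae^{\kappa t(A\cup Y)}\sup_\sigma\|f_A\|.$$

The infimum runs over decompositions $f=\sum_Af_A$ in which $f_A$ depends only on the blocks in $A$. This norm dominates the supremum norm. It is complete, being a quotient norm of an $\ell^1$ sum. It increases with $Y$, and adding an adjacent block to $Y$ costs at most a factor $e^\kappa$. Two trees that share a vertex have a connected union, so

$$\|ff'\|_{Y\cup Y'}\le\|f\|_Y\|f'\|_{Y'}\quad\text{if }Y\cap Y'\ne\emptyset.\qquad(9)$$

For fields and kernels, define

$$\|v\|=\sup_x\|v_x\|_{\{[x]\}},\qquad\|W\|=\sup_x\sum_y\|W_{xy}\|_{\{[x],[y]\}}.$$

By (9), the kernels form a unital Banach algebra acting on the fields. Evaluation at a fixed $\sigma$ respects products and does not increase norms, with values in $\ell^\infty$ or in the operators on it. Our goal is $\|e\|\le C$.

**Step 2: short approximations.** Take $R\ge10r$. Call a field or kernel *short* if its entries in row $x$ depend only on blocks within distance 10 of $[x]$ and, for a kernel, vanish when $|x-y|>10R$. A one-term decomposition gives

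$$\|W\|\le C\sup_x\sum_y\sup_\sigma\|W_{xy}\|\quad\text{for short }W,\qquad(10)$$

and likewise for fields. Write $W\approx W'$ if $\|W-W'\|\le Ce^{-\mu R}$. A short object has $O(R^3)$ entries per row, so it is $\approx0$ whenever all its entries are $O(e^{-\mu R})$.

Let $\sigma^{(x)}$ equal $\sigma$ on the 27 blocks around $[x]$ and the host elsewhere. Define

$$u^0_x=u_x(\sigma^{(x)}),\quad G^0_{xy}=G_{xy}(\sigma^{(x)})\mathbf 1_{|x-y|\le R},\quad P_{xy}=J^{-1}_{xy}(\sigma^{(x)})\mathbf 1_{|x-y|\le R}.$$

These objects are short. By the Lemma, their entries are within $O(e^{-\mu R})$ of those of $u$, $G$ and $J^{-1}$. The entries of $G^0$ and $P$ also decay exponentially, so (10) gives $\|G^0\|,\|P\|\le C$.

**Step 3: the local functions.** For large $R$ we have $|u^0_x-u_x|\le1/(4M)$. Expand $H_{xy}(u^0+v,\sigma)$ in a Taylor series in the boundedly many components of $v$ near $x$. A coefficient of degree $n$ is bounded by $C(4M)^n$ and depends only on blocks within distance 2 of $[x]$. Each component of $v$ involved has norm at most $e^\kappa\|v\|$ at $[x]$.

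By (9), the series converges for $\|v\|\le e^{-\kappa}/(8M)$. It defines an analytic kernel-valued map $\mathbf H(v)$ bounded by $C$. The same argument applies to $w_x$ and to the first two derivatives of $H$ and $w$.

**Step 4: the resolvent.** The kernel $(\zeta-\mathbf H(0))G^0-1$ is short. Its entries are within $O(e^{-\mu R})$ of those of $(\zeta-H)G-1=0$, so it is $\approx0$. For large $R$, Neumann series therefore define

$$\mathbf G(0)=G^0\big[(\zeta-\mathbf H(0))G^0\big]^{-1}\approx G^0,\qquad\mathbf G(v)=\mathbf G(0)\big[1-(\mathbf H(v)-\mathbf H(0))\mathbf G(0)\big]^{-1}.$$

The map $\mathbf G(v)$ is a right inverse of $\zeta-\mathbf H(v)$ and is continuous in $\zeta$. It is analytic and bounded by $C$ on a ball whose radius is independent of $R$. If $u^0(\sigma)+v(\sigma)=u(\sigma)$, its value at $\sigma$ is the true resolvent, because $\zeta-H$ is invertible on $\ell^\infty$ by the Lemma.

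**Step 5: the equations.** Insert $\mathbf G(v)$ and the functions of Step 3 into (7) and (8). This gives analytic maps $\mathbf e(v)$, $\mathbf F(v)$ and $\mathbf J(v)$, bounded by $C$. In the last term of (8), the sum over $y$ is controlled by the row sum of one factor $\mathbf G$, and the other factor is bounded entrywise by $\|\mathbf G\|$. The derivative of $\mathbf G$ at $0$ is $\mathbf G(0)(D\mathbf H)\mathbf G(0)$, so $D\mathbf F(0)=\mathbf J(0)$.

Replacing $\mathbf G(0)$ by $G^0$ changes $\mathbf F(0)$ and $\mathbf J(0)$ by terms $\approx0$. It produces short objects $F^\flat$ and $J^\flat$, whose entries are within $O(e^{-\mu R})$ of those of $F(u(\sigma),\sigma)=0$ and $J(\sigma)$. Moreover,

$$PJ^\flat-1=(P-J^{-1})J+P(J^\flat-J)$$

is short, with entries $O(e^{-\mu R})$. Hence

$$\mathbf F(0)\approx0,\qquad P\,\mathbf J(0)\approx1.\qquad(11)$$

**Step 6: the fixed point.** Put $\Psi(v)=v-P\mathbf F(v)$. Cauchy's estimates and (11) give

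$$\|\Psi(0)\|\le Ce^{-\mu R},\qquad\|D\Psi(v)\|\le Ce^{-\mu R}+C\|v\|.$$

Choose a small radius $\gamma$ independent of $R$, and then choose $R_0$ large. For $R\ge R_0$, $\Psi$ is a $\frac12$-contraction of the ball $\|v\|\le\gamma$. Let $v^*$ be its fixed point.

Now fix $\sigma$. The value $\Psi(v)(\sigma)$ depends only on $v(\sigma)$, which defines a map $\Psi_\sigma$ on the $\gamma$-ball of $\ell^\infty$. Fields that do not depend on the arrangement embed $\ell^\infty$ isometrically, so $\Psi_\sigma$ is also a $\frac12$-contraction.

One fixed point of $\Psi_\sigma$ is $v^*(\sigma)$. By Step 4, $u(\sigma)-u^0(\sigma)$ is also a fixed point, and it lies in the ball for large $R$. The two are therefore equal. It follows that $e=\mathbf e(v^*)$ and $\|e\|\le C$. Taking a nearly optimal decomposition, adding $[x]$ to each cluster and taking real parts gives (5). ∎

### Proof of Theorem 2 and the Corollary

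Choose the decompositions (5) for the cells of one block and translate them to the other blocks. Discard the terms with $t(A)>m$. The resulting energy per cell $\bar e_m$ satisfies $|\bar e-\bar e_m|\le Ke^{-\kappa m}$.

We first show that the MATBIP reproduces $\bar e_m$ exactly from labels $\bar e_m$. Let $\Phi_A=\sum_{x:[x]\in A}f_{x,A}$ for $t(A)\le m$. Inclusion–exclusion gives $\Phi_A=\sum_{B\subset A}\Phi_{A,B}$, where

$$\Phi_{A,B}(\sigma)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\Phi_A(\sigma\text{ on }B',\ \text{host elsewhere}).$$

For nonempty $B$, put $I_B=\sum_{A\supset B}\Phi_{A,B}$. This function depends only on the decorations in $B$. It vanishes if $t(B)>m$, or if any block of $B$ is pure host.

For periodic $\sigma$, each family of translated terms is counted once per period, whichever block anchors it. Hence

$$\bar e_m(\sigma)=\bar e_m(\text{host})+R^{-3}\Big\langle\sum_{\min B=X}I_B(\sigma)\Big\rangle_X.\qquad(12)$$

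In a training arrangement $\sigma^{B}$, distinct images of $B$ are at least $\ell-m=m+1$ blocks apart. A cluster with nonzero $I$ has diameter at most $m$, so it lies inside one image. Equation (12) becomes

$$(\ell R)^3\big[\bar e_m(\sigma^B)-\bar e_m(\text{host})\big]=\sum_{\emptyset\ne B'\subset B}I_{B'}(\sigma).$$

Möbius inversion shows that (1) returns $I_B$. Then (2) coincides with (12).

The prediction is linear in the labels. By (3), its coefficients have absolute sum at most

$$\Lambda=1+(2m+1)^3\,2^{m+1}e^{8m}\le Ce^{9m},$$

with $C$ absolute. The actual labels differ from $\bar e_m$ by at most $\delta+Ke^{-\kappa m}$. Therefore

$$|\hat e-\bar e|\le Ke^{-\kappa m}+\Lambda(\delta+Ke^{-\kappa m}),$$

which gives (6).

Up to translation, a label is specified by a cluster with $\min B=0$ and its decorations. There are at most $D=e^{8m}q^{R^3(m+1)}$ of these. For the last assertion, take $\kappa=9+9/\theta$, $R=R_0$ and $m=\lceil(\theta/9)\log(2K'/\varepsilon)\rceil$. The exponent is then $a=\theta(8+R^3\log q)/9$. ∎

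For the Corollary, choose $m$ with $Ke^{-\kappa m}\le\varepsilon$. By (12), $\bar e_m$ is an affine function of the frequencies of $D=\mathrm{poly}(1/\varepsilon)$ decorated clusters. A linear program thus finds an affine function $\hat e$ within $2\varepsilon$ of every label. It satisfies $|\hat e-\bar e_m|\le4\varepsilon$ on the sample.

The sets $\{|\hat e-\bar e_m|>4\varepsilon\}$ are unions of two half-spaces and have VC dimension $O(D)$. The ε-net theorem[20] states that $O((D\log(1/\varepsilon)+\log(1/\eta))/\varepsilon)$ samples meet every such set of probability above $\varepsilon$, except with probability $\eta$. After clipping $\hat e$ to $[-K,K]$, its MAE is at most $(5+2K)\varepsilon$. ∎

### Proof of Theorem 3

Fix $k\ge2$, and let $n_x$ be the Br occupation of the first halide site in cell $x$. For each cell $x$ and word $\alpha\in\{0,1\}^k$, introduce a separate ring of $2k$ orbitals. For $j\le k$, orbitals $j$ and $2k+1-j$ lie in the cell $x_j=x+(j-1)\mathbf e_1$. Orbital $j$ has on-site energy $(-1)^j$.

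All ring bonds have amplitude $\frac12$, with two modifications. For $j\le k$, the bond $(j,j+1)$ is multiplied by $n_{x_j}$ if $\alpha_j=1$ and by $1-n_{x_j}$ if $\alpha_j=0$. The bond $(2k,1)$ is multiplied by a sign $\xi_\alpha$.

There are $b=2k\,2^k$ orbitals per cell, and we take $w=0$ and $g=\min(\lambda,0)/b$. The hopping matrix $S$ anticommutes with the on-site part and has norm at most 1. Hence $H^2=1+S^2$, and the spectrum lies in $\pm[1,\sqrt2]$, also for fractional occupations. The assumptions therefore hold with $M$ independent of $k$ and of the signs.

If the occupations along a ring do not spell $\alpha$, one bond vanishes and $\xi_\alpha$ can be removed by a change of gauge. Suppose instead that they spell $\alpha$. The eigenvalues of $S$ on the ring come in pairs $\pm\lambda_j$. Put $\beta^2=1+\omega^2$ and

$$d_\xi(\omega)=\prod_{j=1}^k(\beta^2+\lambda_j^2)=(-1)^k\det(i\beta-S).$$

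Only the two cyclic permutations in the determinant contain $\xi$. Thus $d_+-d_-=\pm4\cdot4^{-k}$, with a sign independent of $\omega$. Also $d_\pm\le3^k$ for $\omega\le1$.

Before division by $b$, the ring energy is $-\frac12\operatorname{tr}|H|$. Using $|\lambda|=\pi^{-1}\int_0^\infty\log(1+\lambda^2/\omega^2)\,d\omega$, we find that flipping $\xi$ changes it by

$$\frac1\pi\int_0^\infty\Big|\log\frac{d_+}{d_-}\Big|\,d\omega\ge\frac4\pi\,12^{-k}.$$

On an arrangement that repeats $\alpha$ along $\mathbf e_1$, the energy per cell therefore changes by at least $12^{-k}/(kb)\ge96^{-k}$.

Let $k$ be the largest integer with $96^{-k}>2\varepsilon$, and run the learner with all signs positive. If its supercells contain fewer than $2^k$ cells in total, some word $\alpha$ occurs in none of them. Flipping $\xi_\alpha$ then changes no label but changes a target energy by more than $2\varepsilon$. The learner fails on one of the two models. Finally, $96^{k+1}\ge1/(2\varepsilon)$ and $96<2^7$ give $2^k\ge\frac12(2\varepsilon)^{-1/7}$. ∎

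### Proof of Proposition 2

Let $n_F=g'$ be the Fermi function, $\rho_x=\operatorname{tr}n_F(H)_{xx}$ and $h_0=\sup\|h\|$. The self-consistency equation is

$$F_x=\rho_x-Z(\sigma_x)+(\Delta\phi)_x/4\pi=0.$$

*A uniform bound.* A unit vector $\psi$ in cell $x$ satisfies $\|(H-\phi_x)\psi\|\le h_0$. Chebyshev's inequality for its spectral measure gives

$$\rho_x\le b\big[n_F(\phi_x/2)+4h_0^2/\phi_x^2\big]\quad\text{for }\phi_x>0.$$

Along a sequence of cells where a bounded solution $\phi$ approaches its supremum, $\limsup(\Delta\phi)_x\le0$, and so $\liminf\rho_x\ge Z_0$. This bounds $\sup\phi$ in terms of $b,h_0,Z_0,T$. The same argument with $1-n_F$ bounds $\inf\phi$. A rectangle with sides at distance $\pi T/2$ from the spectral interval then gives (A3).

*Stability.* Take any bounded real $\phi$, and let $E$ be the spectral measure of $H$. For a finitely supported real $v$, regarded also as a multiplication operator,

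$$\sum_{x,y}v_x\frac{\partial\rho_x}{\partial\phi_y}v_y=\iint\frac{n_F(\lambda)-n_F(\lambda')}{\lambda-\lambda'}\operatorname{tr}[v\,dE(\lambda)\,v\,dE(\lambda')]\le-cb\sum_xv_x^2,$$

where $c=\min_{|\lambda|\le\|H\|}|n_F'(\lambda)|>0$. Since $\Delta\le0$, we have $J\le-cb$. This gives (A4). The Combes–Thomas argument also bounds $J^{-1}$ on $\ell^\infty$.

*Uniqueness and existence.* The difference of two bounded solutions is annihilated by the average of $J$ along the segment joining them. That average decays exponentially and is strictly negative, so it is invertible on $\ell^\infty$. The solutions are therefore equal.

For existence, replace $(h,Z)$ by $(\tau h,\ \tau Z+(1-\tau)b/2)$. At $\tau=0$ the solution is $\phi=0$. The bounds above are uniform in $\tau$, so the implicit function theorem continues the solution to $\tau=1$ in steps of fixed length. Uniqueness gives translation covariance, and with the implicit function theorem it gives continuity in $\sigma$. The remaining conditions hold because $H$ and $w$ are local polynomials. ∎

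### Crystal structure information: proof of Proposition 1

In our units, Pb occupies the points of $\mathbb Z_4^3$ with all coordinates even. Halide sites have exactly one odd coordinate, whose axis defines their sublattice. On each axis, $c\mapsto-c$ swaps the two odd values and $c\mapsto2-c$ swaps the two even values. These six independent flips and the permutations of the axes generate the symmetry group of the cell.

*Three sites on one sublattice.* The sublattice is a copy of $\mathbb Z_2^3$. Up to translation, a triple is determined by the plane spanned by its differences. Each of the seven planes gives 8 triples per sublattice. Exchanging the two other axes groups the planes into the five classes of the first row.

*Two sites on sublattice 1 and one on sublattice 2.* After the flips, two invariants remain. One is the difference $d\in\mathbb Z_2^3\setminus\{0\}$ of the pair. The other is the third coordinate of the single site relative to a member of the pair. The latter distinguishes two classes for each of the three $d$ with $d_3=0$. For the four $d$ with $d_3=1$, exchanging the members of the pair removes it. Counting the six ordered choices of sublattices gives six classes of size 96 and four of size 192.

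*One site on each sublattice.* The invariants under flips are the three pair types, each equal to 1 or 3. Each choice occurs 64 times, and the axis permutations permute the three types. This gives the last row. The total is $168+1344+512=2024$.

For Br positions $r_j$, the structure factor at supercell index $\mathbf h$ is

$$F_0(\mathbf h)+\Delta f(|\mathbf h|)\sum_ji^{\,\mathbf h\cdot r_j}.$$

Here $\Delta f$ is the difference of the atomic form factors. The host term $F_0$ has cubic symmetry and vanishes unless all indices are even. A powder peak is the sum of the squared modulus over a shell of fixed $|\mathbf h|$, times a factor depending only on $|\mathbf h|$.

In this sum the cross term is the same for every halide site, because all halide sites are equivalent. The Br–Br term depends only on the differences $r_j-r_{j'}$ modulo 4, up to signed permutations of coordinates. These permutations identify type 2 with 2′ and type 4 with 4′. ∎
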